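# A computer-free proof of the dense-half bound for $K_4$-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buczek, Grzesik and Kuc proved, with flag algebras and eight semidefinite programs, that every $K_4$-free graph on $n$ vertices has a balanced bipartition in which each part spans at most $0.0671n^2+5n^{5/3}$ edges. We give an elementary proof that can be checked by hand. It also reduces the error term to $\frac54n$.

## 1. Introduction

Let $D^b_{2,\infty}(G)$ be the minimum, over all partitions of $V(G)$ into two parts whose sizes differ by at most one, of the larger number of edges spanned by a part.

Balogh, Clemen and Lidický [2] conjectured that $D^b_{2,\infty}(G)\le n^2/16$ for $K_4$-free graphs on $n$ vertices. Xu and Zhang [7] disproved this and proved the upper bound $0.074n^2$ for large even $n$. The best previous results are due to Buczek, Grzesik and Kuc [3]. They constructed graphs with $D^b_{2,\infty}(G)=\frac{425}{6498}n^2\approx0.0654n^2$, and their main theorem is the upper bound $0.0671n^2+5n^{5/3}$. Its proof has eight cases, each settled by a computer calculation with flag algebras of coloured, partially oriented graphs.

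**Theorem.** *Every $K_4$-free graph $G$ on $n$ vertices satisfies*
$$D^b_{2,\infty}(G)\le 0.0671\,n^2+\tfrac54\,n .$$

This implies the upper bound of [3] for every $n$. The leading constant is unchanged. What is new is the proof and the linear error term.

**Outline.** We work with fractional bipartitions and suppose that none is good enough. Then no large triangle-free set has the same average degree as the whole graph (Section 2). A double count turns this into a vertex of degree below $n/2$ whose non-neighbours have, on average, at most slightly larger degree than it has (Sections 3 and 4). We move its neighbourhood continuously from one side of the bipartition to the other, and stop when the two sides span equally many edges. This bipartition is good (Section 5).

**Earlier ideas used.** Keeping a triangle-free set on one side when it is sparse, and splitting it when it is dense, is how [7] treats the join of an independent set and a triangle-free graph. These are also the two tight cuts in the construction of [3]. Halves built from independent sets and uniform padding appear in Krivelevich [5]. Our decomposition of a triangle-free graph is Erdős's greedy one, as analysed by Füredi [4]. Lemma 1 is a form of pipage rounding [1]. Everything we need is proved below.

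**Arithmetic.** All decimals are exact. The sign $>_\dagger0$ marks a quadratic in one variable that is positive because its discriminant is negative. These discriminants are listed in the appendix. We write $z_+=\max(z,0)$.

## 2. Fractional halves

Put $\varepsilon=0.0046$, so that $0.0671=\frac1{16}+\varepsilon$. Let $\int$ denote the average over $V=V(G)$.

From now on a *set* is a function $X:V\to[0,1]$, and subsets of $V$ are identified with their indicator functions. For sets $X,Y$ and a function $g$ on $V$, put
$$|X|=\int X,\qquad g(X)=\int gX,\qquad e(X,Y)=\frac1{n^2}\sum_{(v,v'):\,v\sim v'}X(v)Y(v'),\qquad e(X)=\tfrac12e(X,X).$$
Let $d(v)=|N(v)|$ be the normalised degree. Put $\rho=\int d$ and $\phi=d-\rho$. Expanding gives
$$e(1-X)=e(X)+\rho\left(\tfrac12-|X|\right)-\phi(X).\tag{1}$$
A *half* is a set $X$ with $|X|=\frac12$. It is *good* if both $e(X)$ and $e(1-X)$ are at most $\frac1{16}+\varepsilon$.

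**Lemma 1.** *If $G$ has a good half $X$, then the Theorem holds for $G$.*

*Proof.* Consider the halves $Z$ with $\phi(Z)=\phi(X)$, and put
$$f(Z)=n^2e(Z)+\sum_vZ(v)(1-Z(v)).$$
If $Z$ has three non-integer values, some nonzero direction $(h_1,h_2,h_3)$ on these three vertices preserves $|Z|$ and $\phi(Z)$. The function $f$ is concave in this direction, because $\sum_{i<j}|h_ih_j|\le\sum_ih_i^2$. So we can make one more value integral without increasing $f$.

Starting from $X$, we reach a half $Z$ with at most two non-integer values and $n^2e(Z)\le f(X)\le n^2e(X)+n/4$. By (1), also $n^2e(1-Z)\le n^2e(1-X)+n/4$. Round the remaining values so that exactly $\lfloor n/2\rfloor$ vertices have value $1$. Each rounded vertex has at most $n/2$ neighbours in its part, so each part gains at most $n$ edges. ∎

**From now on we suppose that $G$ is $K_4$-free and has no good half.** The constant half $X=\frac12$ has $e(X)=\rho/8$, so
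$$\sigma:=\rho-\tfrac12>8\varepsilon=0.0368 .$$
Put $\Gamma=0.183-\sigma/3$. Then $0<\Gamma<0.171$.

Call a set *triangle-free* if its support is. Every neighbourhood is triangle-free. A triangle-free set $T$ satisfies the weighted Mantel bound $e(T)\le|T|^2/4$ (see [6]). Indeed, choose $v$ in the support of $T$ maximising $a=|T\cdot N(v)|$. Every edge of the support has an end outside $N(v)$, so $e(T)\le a(|T|-a)$.

**Lemma 2.** *Let $T$ be a triangle-free set with $\phi(T)\ge0$. Then $t:=\frac12-|T|$ is positive. With $u=\frac12+t$ and $D=|T|^2/4-e(T)\ge 0$, we have*
$$D+4\varepsilon u^2<\sigma t+2t\,\phi(T).\tag{2}$$
*If $\phi(T)=0$, then $|T|<\rho-\Gamma$.*

*Proof.* If $|T|\ge\frac12$, then $T/(2|T|)$ is a good half by Mantel's bound and (1). So $t>0$.

Consider the half $B=(1-T)/(2u)$. By (1), we have $4u^2e(B)=u^2/4-D+\sigma t-\phi(T)$ and
$$e(B)\le e(1-B)=e(B)+\frac{\phi(T)}{2u}=\frac1{16}+\frac{\sigma t+2t\phi(T)-D}{4u^2}.$$
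Since $B$ is not good, (2) follows.

Suppose that $\phi(T)=0$ and $|T|\ge\rho-\Gamma$. The latter says that $\sigma\le\frac34(0.183-t)$. Hence
$$4\varepsilon u^2-\sigma t\ge0.7684t^2-0.11885t+0.0046>_\dagger0,$$
contradicting (2). ∎

## 3. Choosing a neighbourhood

**Lemma 3.** *There is a neighbourhood $F$ for which $\Phi=\phi(F)$ and $\delta=\rho-|F|$ satisfy*
$$\Phi>0,\qquad \Phi\ge\delta-0.064,\qquad \Phi\ge1.5\,\delta-0.128 .\tag{3}$$

*Proof.* The graph is not regular, since otherwise any neighbourhood would contradict the last statement of Lemma 2. So $L=\{v:\phi(v)<0\}$ has size $p\in(0,1)$. Put
$$\psi=(-\phi)_+,\qquad \Omega=\int\psi=\int\phi_+,\qquad g=(\phi+\Gamma)_+,$$
and write $\Phi_v=\phi(N(v))$ and $\Psi_v=\psi(N(v))$.

We first show that
$$\Phi_v\le0\quad\Longrightarrow\quad \Phi_v+g(v)\Psi_v/p\le0.\tag{4}$$
We may assume $\Psi_v>0$. Then $\theta=-\Phi_v/\Psi_v$ lies in $[0,1]$, and the triangle-free set $T=N(v)\cdot(1-\theta L)$ has $\phi(T)=0$. Lemma 2 gives $d(v)-\theta p\le|T|<\rho-\Gamma$. So $\theta\ge g(v)/p$, which is (4).

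Double counting and Cauchy–Schwarz give
$$\int\Phi_v=\int\phi d=\int\phi^2\ge\int\psi^2+\frac{\Omega^2}{1-p},\qquad \int g(v)\Psi_v=\int\psi(v)\,g(N(v)).$$
Therefore the inequality
$$\Phi_v+\frac{g(v)\Psi_v}{p}\ \ge\ \psi(v)\left(\psi(v)+\frac{\Omega}{1-p}+\frac{g(N(v))}{p}\right)\tag{5}$$
holds on average over $v$. Its right side is nonnegative and not identically zero. So (5) holds at some vertex $v$ where the left side is positive.

Take $F=N(v)$ and $\Psi=\Psi_v$. By (4), $\Phi=\Phi_v>0$. By Lemma 2, $|F|=\frac12-t$ with $t>0$, and so $\psi(v)=\delta=\sigma+t$. It remains to prove the last two inequalities of (3). Note that the second implies the third when $\delta\le0.128$.

If $\delta<0.086$, then $t<0.05$ and $\sigma t\le\delta^2/4<0.002$. Now (2) gives $2t\Phi>0.0026$. So $\Phi>0.026>\delta-0.064$, and we are done.

Let $\delta\ge0.086$. Then $g(v)=(\Gamma-\delta)_+\le\delta$. Put
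$$w=\Gamma|F|=0.0915-\sigma/6-\Gamma t\ \ge\ 0.0915-0.171\,\delta .$$
We have $\Omega\ge\phi_+(F)=\Phi+\Psi$ and $g(F)\ge\Phi+\max(\Psi,w)$. So (5) yields
$$\frac\Phi\delta-\delta\ \ge\ \frac{\Phi+\Psi}{1-p}+\frac{\Phi+(w-\Psi)_+}{p}\ \ge\ \left(\sqrt{\Phi+\Psi}+\sqrt{\Phi+(w-\Psi)_+}\right)^2\ \ge\ \left(\sqrt\Phi+\sqrt{\Phi+w}\right)^2 .$$
The last two steps use Cauchy–Schwarz and the concavity of the square root.

If $\Phi\ge\frac9{16}w$, then $\sqrt{\Phi(\Phi+w)}\ge\Phi+\frac38w$. Hence
$$(1-4\delta)\Phi\ge\delta\left(\delta+\tfrac74w\right)\ge0.7\delta^2+0.16\delta.$$
In particular $1-4\delta>0$, and (3) follows from
$$\begin{aligned}(1-4\delta)(\Phi-\delta+0.064)&\ge4.7\delta^2-1.096\delta+0.064>_\dagger0,\\ (1-4\delta)(\Phi-1.5\delta+0.128)&\ge6.7\delta^2-1.852\delta+0.128>_\dagger0 .\end{aligned}$$

If $\Phi<\frac9{16}w$, then $\sqrt{\Phi(\Phi+w)}\ge\frac53\Phi$. Hence $(3-16\delta)\Phi\ge3\delta(\delta+w)\ge2.4\delta^2+0.27\delta$. So $3-16\delta>0$ and
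$$(3-16\delta)(\Phi-\delta+0.064)\ge18.4\delta^2-3.754\delta+0.192>_\dagger0.$$
In this case $\Phi<0.05$, so $\delta<0.128$, and (3) holds again. ∎

## 4. Three estimates

Fix $F,\Phi,\delta$ as in Lemma 3, and let $M=V\setminus F$. Put
$$b=|F|=\tfrac12-t,\qquad u=|M|=\tfrac12+t,\qquad D=\frac{b^2}4-e(F),\qquad E=d(M)-bu=u\delta-\Phi .$$
Thus $D\ge0$ is the deficit of $F$ in Mantel's bound, and $E$ is the total amount by which the degrees in $M$ exceed $b$. We show that both are small.

We know that $t>0$ and $\delta>t+0.0368$. Since $e(F,M)\le bu$,
$$\Phi+\rho b=d(F)=2e(F)+e(F,M)\le b^2/2-2D+bu.\tag{6}$$
As $\rho>\frac12$, this gives $\Phi\le bu/2\le\frac18$. By (3),
$$\delta<0.17,\qquad t<0.14,\qquad b>0.36 .$$
Substituting $\Phi=u\delta-E$ and $\sigma=\delta-t$ into (3), (2) and (6), we obtain
$$E\le0.064-b\delta,\tag{a}$$
$$E\le0.128-(1-t)\delta,\tag{b}$$
$$2D+4tE<4t(1+t)\delta-2t^2-0.0368u^2,\tag{c}$$
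$$2D-E\le\tfrac18+\tfrac12t-\tfrac32t^2-\delta.\tag{d}$$

**Lemma 4.** *Put $k=0.72+2t$ and $s=0.00284+0.217t+1.69t^2$. Then*

- (i) $E_+\le\min(t/2,\ 0.03)$;
- (ii) $2D+kE_+\le s$;
- (iii) $2D+0.6E_+\le4\varepsilon+t^2$.

*Proof.* The combination $b\cdot\text{(c)}+4t(1+t)\cdot\text{(a)}$ is
$$2bD+6tE<P:=-0.0046+0.2468t-0.7256t^2+2.0368t^3.\tag{7}$$
Since $t<0.14$, we have $3t^2-P\ge3.44t^2-0.2468t+0.0046>_\dagger0$. So $E\le t/2$. If $t\ge0.06$, then (a) gives $E\le0.064-0.36\cdot0.096<0.03$. This proves (i).

*Case 1: $E\le0.004$.* Dividing $\text{(c)}+4t(1+t)\cdot\text{(d)}$ by $4u^2$, and using $(t/u)^2<0.05$, gives
$$2D<\tfrac12t-\tfrac32t^2-0.0092+(t/u)^2E\le\tfrac12t-\tfrac32t^2-0.009 .$$
As $k\le1$, both (ii) and (iii) follow:
$$s-2D-kE_+\ge3.19t^2-0.283t+0.00784>_\dagger0,$$
$$4\varepsilon+t^2-2D-0.6E_+\ge2.5(t-0.1)^2\ge0 .$$

*Case 2: $E>0.004$.* By (b), $(1.0368-\delta)\delta<0.124$. Since $\delta<0.17$, this forces $\delta<0.138$.

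To prove (ii), suppose first that $6t\le kb$. Then $t<\frac1{16}$, and (7) gives $6t(2D+kE)<kP$. Expanding, and then subtracting $9.8\,t(t-0.04)^2$, we get
$$\begin{aligned}6ts-kP&=0.003312-0.151456t+1.330832t^2+(10.124704-4.0736t)t^3\\&\ge0.003312-0.1515t+1.33t^2+9.8t^3\\&\ge2.114t^2-0.1672t+0.003312>_\dagger0 .\end{aligned}$$
If instead $6t>kb$, we use $\text{(c)}+(k-4t)\cdot\text{(a)}$, which is
$$2D+kE<0.064(k-4t)+(6t-kb)\delta-2t^2-0.0368u^2.$$
With $\delta<0.14$ this gives $s-2D-kE\ge3.4t^2-0.42t+0.016>_\dagger0$. So (ii) holds.

If $t\le0.055$, then $s\le4\varepsilon+t^2$, and (iii) follows from (ii). Otherwise $0.09<\delta<0.138$, and $\text{(c)}+(0.6-4t)\cdot\text{(b)}$ gives
$$4\varepsilon+t^2-2D-0.6E>3.0368t^2+(0.5488-8.6\delta)t+0.6\delta-0.0492 .$$
The right side is affine in $\delta$. At $\delta=0.09$ and $\delta=0.138$ it equals, respectively,
$$3.0368t^2-0.2252t+0.0048>_\dagger0,\qquad 3.0368t^2-0.638t+0.0336>_\dagger0 .$$
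So (iii) holds. ∎

## 5. Splitting the neighbourhood

We now construct a good half, which is the required contradiction.

### Step 1. Decomposing $F$

Let $J$ be a largest independent subset of $F$, let $J'$ be a largest independent subset of $F\setminus J$, and let $C$ be the rest of $F$. Put
$$j=|J|=\tfrac b2+\xi,\qquad \eta=j(b-j)-e(F)=D-\xi^2 .$$
Since $F$ is triangle-free, the neighbours in $F$ of any vertex of $F$ form an independent set. This set has size at most $j$, and at most $|J'|$ if the vertex lies in $J$. Hence
$$e(F)+e(F-J)=e(F-J,F)\le(b-j)j,\qquad 2e(F)\le j|J'|+(b-j)j .$$
Write $\eta_1=e(J+C)$ and $\eta_2=e(J'+C)=e(F-J)$. These two inequalities give
$$0\le\eta_2\le\eta\le D,\qquad \eta_1+\eta_2=e(C,F)\le j|C|\le2\eta.\tag{8}$$

### Step 2. Balancing

Let $X$ grow continuously from $0$ to $F$ in three stages,
$$X=\pi J,\qquad X=J+\pi C,\qquad X=J+C+\pi J'\qquad(0\le\pi\le1).$$
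Put $Y=F-X$, $x=|X|$ and $y=|Y|$. Pad $X$ and $Y$ to complementary halves
$$A=X+\lambda M,\qquad B=Y+\lambda'M,\qquad\text{where}\quad \lambda=\frac{\frac12-x}{u},\quad\lambda'=1-\lambda=\frac{x+t}u .$$
Initially $\phi(A)=-\lambda\Phi<0$, and finally $\phi(A)=\lambda'\Phi>0$. Stop at a point where $\phi(A)=0$. By (1), $e(A)=e(B)$. It remains to prove that $e(A)\le\frac1{16}+\varepsilon$.

The quantities $m_X=xu-e(X,M)$ and $m_Y=yu-e(Y,M)$ are nonnegative, and $E=2e(M)-m_X-m_Y$. We have
$$e(A)-\tfrac1{16}=e(X)-\left(x-\tfrac14\right)^2+\lambda^2e(M)-\lambda m_X,$$
and the symmetric identity holds for $B$.

Call weights $\nu,\nu'$ *admissible* if $\nu+\nu'=1$, $\nu\ge\lambda^2$ and $\nu'\ge\lambda'^2$. For such weights put
$$\kappa=\tfrac12\left(\nu'\lambda^2+\nu\lambda'^2\right),\qquad W=\nu'e(X)+\nu e(Y).$$
Then $2(\nu\lambda'-\kappa)=\nu-\lambda^2\ge0$, and symmetrically $\nu'\lambda\ge\kappa$. Adding $\nu'$ times the identity for $A$ to $\nu$ times the identity for $B$ therefore gives
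$$e(A)-\tfrac1{16}\le W-\nu'\left(x-\tfrac14\right)^2-\nu\left(y-\tfrac14\right)^2+\kappa E_+ .\tag{9}$$
The extreme choices $\nu=\lambda^2$ and $\nu'=\lambda'^2$ are admissible, and give $\kappa=\lambda^2\lambda'$ and $\kappa=\lambda\lambda'^2$. So always $\kappa\le\frac4{27}<0.15$.

### Step 3. Choosing the weights

Put $x_0=0.175<b/2$ and
$$q(z)=\frac{b^2}4-\frac{bz}2+\frac{z^2}8+D .$$
We claim that, possibly after exchanging the two sides, there are admissible weights with one of the following properties.

- **(α)** $W\le2\nu\nu'D$.
- **(β)** $\nu=\lambda^2$ and $W\le\lambda^2\ell(x)$, where $\ell$ is an affine function with $\ell(0)\le b^2/4$, $\ell(x)\le q(x)$ and $\ell(x_0)\le q(x_0)$.

*First stage.* Here $x\le j$, $e(X)=0$ and $e(Y)=\ell(x)$, where $\ell(z)=(1-z/j)\,e(J,F-J)+\eta_2$. We have $\ell(0)=e(F)\le b^2/4$. For $z\le j$,
$$\ell(z)\le(j-z)(b-j)+\eta=q(z)-2(\xi-z/4)^2\le q(z).$$
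For $j<z\le b/2$, we have $\ell(z)\le\eta_2\le D\le q(z)$. So (β) holds.

In the second stage, $e(X)\le\pi\eta_1$ and $e(Y)\le(1-\pi)\eta_2$. We take the admissible $\nu$ closest to $\pi$.

*Second stage, $\lambda^2\le\pi\le1-\lambda'^2$.* With $\nu=\pi$ we get $W\le\nu\nu'(\eta_1+\eta_2)$. So (α) holds by (8).

*Second stage, $\pi<\lambda^2$.* We have $x\ge j\ge2e(F)/b=b/2-2D/b$. Lemma 4(iii) gives $2D\le0.038$, so $\lambda\le\frac12+\frac{2D}{bu}<0.7$. Thus $\nu=\lambda^2<\frac12$, and (8) gives (α):
$$W\le\nu'\pi(\eta_1+\eta_2)+(\nu-\pi)\eta_2\le\bigl(\nu+(1-2\nu)\pi\bigr)D\le2\nu\nu'D .$$

*Second stage with $\pi>1-\lambda'^2$, or third stage.* Take $\nu'=\lambda'^2$. In the second stage $\nu<\pi$, so
$$W\le\nu'\pi(\eta_1+\eta_2)\le\nu'\pi|C|\,j=\nu'(x-j)j .$$
In the third stage the same bound $W\le\nu'(x-j)j$ holds, since $e(Y)=0$ and $e(X)\le e(X-J,F)\le(x-j)j$. After exchanging the sides, we have $W\le\lambda^2\ell(x)$ with $\ell(z)=(b-z-j)j$. Here $\ell(0)\le b^2/4$ and
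$$\ell(z)=q(z)-\eta-2(\xi+z/4)^2\le q(z).$$
So (β) holds, and the claim is proved.

### Step 4. Conclusion

**Suppose that (α) holds.** By Cauchy–Schwarz,
$$\nu'\left(x-\tfrac14\right)^2+\nu\left(y-\tfrac14\right)^2\ge\nu\nu'\left(x+y-\tfrac12\right)^2=\nu\nu't^2.$$
So (9) and Lemma 4(i), (iii) give
$$e(A)-\tfrac1{16}\le\tfrac14\left((2D-t^2)_++0.6E_+\right)\le\varepsilon .$$

**Suppose that (β) holds.** Since $(x-\frac14)^2-(y-\frac14)^2=t(b-2x)$, inequality (9) gives
$$e(A)-\tfrac1{16}\le\lambda^2S(x)-\left(x-\tfrac14\right)^2,\qquad\text{where}\quad S(z)=\ell(z)+t(b-2z)+\frac{z+t}uE_+ .$$
So it suffices to show that
$$R:=\varepsilon+\left(x-\tfrac14\right)^2-\left(\tfrac12-x\right)^2\frac{S(x)}{u^2}\ \ge\ 0 .$$

The function $S$ is affine. By Lemma 4(i), $S(0)\le b^2/4+tb+t^2=u^2/4$. For $z\in\{x,x_0\}$, property (β) gives
$$S(z)\le Q(z):=\frac{u^2}4-t^2-\left(\tfrac14+\tfrac32t\right)z+\frac{z^2}8+D+\frac{z+t}uE_+ .$$
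We have $ku/2-(x_0+t)=t^2-0.14t+0.005>_\dagger0$. So by Lemma 4(ii), the last two terms of $Q(x_0)$ sum to at most $s/2$. Therefore
$$Q(x_0)\le\frac{u^2}4-0.0385-0.154t-0.155t^2\le0.096\,u^2 .$$

If $x\le x_0$, interpolating between $0$ and $x_0$ gives $S(x)\le(\frac14-0.88x)u^2$. Expanding, and then subtracting $0.88x(x-\frac16)^2$, we get
$$R\ge0.0046-0.03x-0.13x^2+0.88x^3\ge0.163x^2-0.0545x+0.0046>_\dagger0 .$$

Otherwise $x=x_0+h$ with $0<h<\frac12$, and
$$Q(x)=Q(x_0)-\left(0.20625+\tfrac32t-E_+/u\right)h+h^2/8 .$$
By Lemma 4(i), $E_+/u\le t/(1+2t)\le t-\frac32t^2$. So the bracket exceeds $0.74u^2$ by at least $0.76t^2-0.24t+0.02125>_\dagger0$. Hence $S(x)\le(0.096-0.74h+h^2/2)u^2$, and
$$R\ge0.000085-0.0094375h+0.3701875h^2+1.065h^3-0.5h^4\ge0.37h^2-0.01h+0.00008>_\dagger0 .$$

Thus $A$ is a good half in every case, contrary to our assumption. By Lemma 1, the Theorem follows. ∎

## Appendix: the discriminants

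These are the quadratics $a_2z^2-a_1z+a_0$ marked with $\dagger$, in order of appearance. In each row $a_1^2<4a_2a_0$.

| $a_2$ | $a_1$ | $a_0$ | $a_1^2\le$ | $4a_2a_0\ge$ |
|---|---|---|---|---|
| 0.7684 | 0.11885 | 0.0046 | 0.014126 | 0.014138 |
| 4.7 | 1.096 | 0.064 | 1.202 | 1.203 |
| 6.7 | 1.852 | 0.128 | 3.4300 | 3.4304 |
| 18.4 | 3.754 | 0.192 | 14.10 | 14.13 |
| 3.44 | 0.2468 | 0.0046 | 0.061 | 0.063 |
| 3.19 | 0.283 | 0.00784 | 0.081 | 0.100 |
| 2.114 | 0.1672 | 0.003312 | 0.02796 | 0.02800 |
| 3.4 | 0.42 | 0.016 | 0.18 | 0.21 |
| 3.0368 | 0.2252 | 0.0048 | 0.051 | 0.058 |
| 3.0368 | 0.638 | 0.0336 | 0.4071 | 0.4081 |
| 1 | 0.14 | 0.005 | 0.0196 | 0.0200 |
| 0.163 | 0.0545 | 0.0046 | 0.00298 | 0.00299 |
| 0.76 | 0.24 | 0.02125 | 0.058 | 0.064 |
| 0.37 | 0.01 | 0.00008 | 0.00010 | 0.00011 |
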